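\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbf 1}}
\newcommand{\tO}{\tilde{\mathcal O}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short derivation of the Bose-Hubbard model]{A short derivation of the Bose-Hubbard model in the multiscale limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fukuizumi and Sacchetti proved that, in the semiclassical limit, a nondegenerate solution of the discrete nonlinear Schr\"odinger equation approximates a stationary solution of the one-dimensional nonlinear Schr\"odinger equation with a periodic potential, with an exponentially small error. We give a short, self-contained proof. A pointwise inequality between neighbouring translates of the single-well ground state bounds all the neglected couplings by a small multiple of the hopping coefficient, so no lower bound on this coefficient is needed. One contraction argument then gives the theorem, for every positive power of the nonlinearity.

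\bigskip

{\it AMS classification (MSC 2020):} 35Q55; 81Q20
\end{abstract}

\maketitle

\section{Introduction}

In the mean field description, the stationary states of a Bose-Einstein condensate in a one-dimensional optical lattice solve the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{NLS}
\lambda\phi=H\phi+\gamma|\phi|^{2\sigma}\phi ,\qquad H=-\hbar^2\frac{d^2}{dx^2}+V ,
\end{equation}
where $V$ is periodic, $\gamma\in\R$ and $\sigma>0$. When $\hbar$ is small, one expects each well of $V$ to carry a single amplitude $F_j$, coupled only to its two neighbours. These amplitudes should solve the mean field equation of the Bose-Hubbard model, namely the discrete nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS}
EF_j-(F_{j+1}+F_{j-1})+\eta|F_j|^{2\sigma}F_j=0,\qquad j\in\Z .
\end{equation}

Pelinovsky, Schneider and MacKay \cite{PSM} justified this reduction for $\sigma=1$ and piecewise constant potentials; see \cite{PS} for the time-dependent problem. Fukuizumi and Sacchetti \cite[Theorem 1]{FS} (see also \cite{FS2}) proved it for $C^2$ potentials with nondegenerate wells and $\sigma\ge1/2$. Their proof starts from Carlsson's theorem on infinitely many wells \cite{C}, which extends the interaction matrix method of Helffer and Sj\"ostrand \cite{HS}. It adds weighted and $L^p$ estimates for a basis of the first band, and a WKB lower bound for the hopping coefficient $\beta$. It then solves two nonlinear problems in succession, the second one in $\ell^1$. The later papers \cite{S1,S2} rest on the same linear theory.

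The purpose of this paper is to prove the theorem of \cite{FS}, with the same constants and the same basis, without that theory. The argument has three parts.

First, on every well other than its own, the single-well ground state is exponentially smaller than the sum of its two neighbouring translates (Lemma \ref{Lpoint}). By positivity, the matrix elements $m_k$ of the interaction then satisfy
\[
m_k\le2\tau(m_{k-1}+m_{k+1})\quad\text{for }k\ne\pm1,
\]
with $\tau$ exponentially small. Since $m_{\pm1}=\beta$, summing over $k$ bounds all the other couplings together by $16\tau\beta$ (Lemma \ref{Lhop}). This is the main point: the remainders are compared with $\beta$ directly, and we never need to know how small $\beta$ is.

Second, the only other spectral information required is a lower bound for the second band, and Poincar\'e's inequality provides it (Lemma \ref{Lgap}).

Third, the linearized DNLS is symmetric, so its invertibility on $\ell^1$ implies its invertibility on $\ell^2$. Hence operator norms in Hilbert spaces suffice, no decay estimate for the orthonormal basis is needed, and a single contraction ends the proof.

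Several ingredients have precedents. The splitting into the first band and its complement is that of \cite{PSM,FS}, and $\ell^2$ estimates were used for the time-dependent problem in \cite{S2}. Harrell \cite{Ha} observed that the WKB method approximates the logarithmic derivative better than the wave function. Matrix elements are compared with the hopping coefficient, for compactly supported wells in the plane, in \cite{FLW,FSW}. Our handling of the Gram operator is close to that of Shapiro and Weinstein \cite{SW}, whose scheme does use a lower bound on the hopping coefficient. No result of these papers is used below. We rely only on textbook facts, which are recalled where they enter.

Throughout, $\hbar$ is small, and $c,C$ are positive constants independent of $\hbar$ and of the lattice indices. We write $\tO(t)$ for a number, vector or operator of norm at most $C\hbar^{-n}t$, for some fixed $n$. Norms without subscript are those of $L^2(\R)$ or $\ell^2(\Z)$, or the associated operator norms. All spaces are real, except when Bloch functions appear. We often use \emph{Schur's test}: a symmetric matrix whose rows have $\ell^1$ norm at most $M$ has norm at most $M$ on $\ell^2$.

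Section \ref{Sec2} treats the linear operator. Section \ref{Sec3} states and proves the theorem, and deduces the existence of states localized on one well.

\section{Semiclassical estimates in dimension one}\label{Sec2}

\begin{hypothesis}\label{H1}
The potential $V\in C^2(\R)$ has period $a>0$. Moreover $V(0)=0$, $V''(0)>0$, and $V>0$ on $(0,a)$.
\end{hypothesis}

We set
\[
\omega=\sqrt{V''(0)/2},\qquad d_A(x,x')=\Big|\int_x^{x'}\sqrt V\Big|,\qquad S_0=d_A(0,a).
\]

We recall the Bloch decomposition \cite[\S XIII.16]{RS}. For $\kappa\in\mathcal B=[-\pi/a,\pi/a)$, let $E_1(\kappa)\le E_2(\kappa)\le\dots$ be the eigenvalues of $H$ under the condition $\varphi(x+a)=e^{i\kappa a}\varphi(x)$. Let $\varphi_n(\cdot,\kappa)$ be corresponding eigenfunctions, orthonormal on $(0,a)$. The map $f\mapsto(\hat f_n)_{n\ge1}$, where $\hat f_n(\kappa)=\int_\R\overline{\varphi_n(x,\kappa)}f(x)\,dx$, is unitary from $L^2(\R)$ onto $\bigoplus_nL^2(\mathcal B,d\kappa/|\mathcal B|)$. It turns $H$ into multiplication by $E_n(\kappa)$, and $f\mapsto f(\cdot-a)$ into multiplication by $e^{-i\kappa a}$. The projection $\Pi$ on the component $n=1$ is the spectral projection of $H$ for the first band; in particular it preserves real functions. We put $\Pi^\perp=\I-\Pi$.

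As in \cite{C,FS}, we fill all the wells but one. Fix a smooth, compactly supported function $\theta\ge0$ such that $\theta(0)>0$ and
\[
\delta:=\max_{x\in\supp\theta}d_A(x,0)<S_0/2 .
\]
(In \cite{FS} one has $\delta\le S_0/3$; see the proof of Lemma 7 there.) Let
\[
\Theta_j(x)=\sum_{m\ne j}\theta(x-ma),\qquad \tilde V=V+\Theta_0,\qquad H_0=H+\Theta_0 .
\]
The terms of the sum have disjoint supports, and $d_A(\cdot,0)\ge S_0-\delta$ on $\supp\Theta_0$.

Since $\tilde V\ge c\min(x^2,1)$, the essential spectrum of $H_0$ lies in $[c,\infty)$. On the other hand, the trial function $e^{-\omega x^2/2\hbar}$ has Rayleigh quotient $(\omega+o(1))\hbar$. Hence the bottom of the spectrum is an eigenvalue
\begin{equation}\label{lambda}
0<\lambda_1\le(\omega+o(1))\hbar .
\end{equation}
As a ground state, it is simple and has a normalized eigenfunction $\psi_0>0$ \cite[\S XIII.12]{RS}. With $\psi_j=\psi_0(\cdot-ja)$ and $A=H-\lambda_1$ we have
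\begin{equation}\label{Apsi}
A\psi_j=-\Theta_j\psi_j .
\end{equation}

We denote by $X$ the space $H^1(\R)$ with the norm $\|f\|_X^2=\|f\|^2+\hbar\|f'\|^2$. We have $\|f\|_{L^\infty}^2\le\|f\|\,\|f'\|$ and, for $f\in H^2$, $\hbar^2\|f'\|^2\le\langle f,Af\rangle+\lambda_1\|f\|^2$. Therefore
\begin{equation}\label{X}
\hbar^{1/4}\|f\|_{L^\infty}\le\|f\|_X,\qquad \|f\|_X\le C\big(\|f\|+\hbar^{-1}\|Af\|\big).
\end{equation}
In the same way $\hbar^2\|\psi_0'\|^2\le\lambda_1$, so that $\|\psi_0\|_X\le C$ and $\psi_0\le C\hbar^{-1/4}$.

\begin{lemma}\label{Lgap}
On the range of $\Pi^\perp$ we have $A\ge c\hbar$. Consequently $R:=A^{-1}\Pi^\perp$ satisfies $\|R\|_{L^2\to X}\le C\hbar^{-1}$.
\end{lemma}

\begin{proof}
Fix $\kappa$. Some nonzero combination $w$ of $\varphi_1(\cdot,\kappa)$ and $\varphi_2(\cdot,\kappa)$ vanishes at $0$, and hence at $a$. Let $t^2=\sqrt2\,\hbar/\omega$. On $[0,t]$ we have $|w(x)|^2\le x\int_0^t|w'|^2$, which gives
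\[
\hbar^2\int_0^t|w'|^2\ge\frac{2\hbar^2}{t^2}\int_0^t|w|^2=\sqrt2\,\omega\hbar\int_0^t|w|^2 .
\]
The same holds on $[a-t,a]$. On $[t,a-t]$ we have $V\ge(1-o(1))\omega^2t^2=(\sqrt2-o(1))\omega\hbar$. Thus
\[
E_2(\kappa)\int_0^a|w|^2\ge\int_0^a\big(\hbar^2|w'|^2+V|w|^2\big)\ge(\sqrt2-o(1))\,\omega\hbar\int_0^a|w|^2 ,
\]
uniformly in $\kappa$. The lemma follows from \eqref{lambda} and \eqref{X}.
\end{proof}

From now on we fix $\zeta\in(0,S_0-2\delta)$ and set $\tau=e^{-\zeta/\hbar}$.

\begin{lemma}\label{Lpoint}
We have
\begin{equation}\label{point}
\psi_0\le\tau(\psi_1+\psi_{-1})\quad\text{on }\supp\Theta_0 ,
\end{equation}
and the total overlap $s:=\sum_{k\ne0}\langle\psi_0,\psi_k\rangle$ is $\tO(\tau)$.
\end{lemma}

\begin{proof}
Let $y=-\hbar\psi_0'/\psi_0$ and $p=\operatorname{sgn}(x)\tilde V^{1/2}$. The derivative $p'$ is bounded, and $y$ solves the Riccati equation
\[
\hbar y'=y^2-p^2+\lambda_1 .
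\]
We claim that $y=p+O(\sqrt\hbar)$ uniformly on $\R$.

The set $J=\{\tilde V\le\lambda_1\}$ is an interval around $0$. To the right of $J$ the function $\psi_0$ is convex, positive and square integrable, so $y\ge0$. There $z=y-p$ satisfies $|z|\le y+p$ and $\hbar z'=(y+p)z+\lambda_1-\hbar p'$. Hence $\hbar|z|'\ge z^2-C\hbar$ wherever $z\ne0$. If $z^2$ exceeded $C\hbar$ at some point, $|z|$ would blow up at a finite distance to the right, which is impossible. The left of $J$ is treated by reflection. On $J$ itself $p^2\le\lambda_1$, so $y$ is increasing and lies between its values at the endpoints, which are $O(\sqrt\hbar)$. This proves the claim.

Integrating, with $\tilde d(x)=\int_0^xp\ge d_A(x,0)$, we obtain
\begin{equation}\label{ratio}
\hbar\log\frac{\psi_0(x)}{\psi_0(x')}=\tilde d(x')-\tilde d(x)+O(\sqrt\hbar)\qquad\text{for }|x-x'|\le a .
\end{equation}
Suppose that $x>0$ and $d_A(x,0)\ge S_0-\delta$. If $x\ge a$, then $\tilde d(x)-\tilde d(x-a)\ge S_0$. If $x<a$, then $d_A(x-a,0)\le\delta$, so $\Theta_0=0$ on $[x-a,0]$ and $\tilde d(x)-\tilde d(x-a)\ge S_0-2\delta$. By \eqref{ratio} and the same argument for $x<0$,
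\begin{equation}\label{side}
\psi_0(x)\le\tau\psi_{\pm1}(x)\qquad\text{if }\pm x>0\text{ and }d_A(x,0)\ge S_0-\delta .
\end{equation}
This implies \eqref{point}.

Now let $M=\|\psi_0\|_{L^\infty}$ and $x\in[0,a]$. Iterating \eqref{side} gives $\psi_{-n}(x)\le\tau^nM$ and $\psi_{1+n}(x)\le\tau^nM$ for $n\ge0$. Also $\tilde d(x)+\tilde d(x-a)\ge S_0$, so \eqref{ratio} with $x'=0$ gives $\psi_0(x)\psi_1(x)\le\tau M^2$. Therefore
\[
s=\int_0^a\sum_{j\ne k}\psi_j\psi_k\le C\tau M^2=\tO(\tau).\qedhere
\]
\end{proof}

By \eqref{Apsi} and the symmetry of $A$, the numbers
\begin{equation}\label{mk}
m_{k-j}:=-\langle\psi_j,A\psi_k\rangle=\int\Theta_j\psi_j\psi_k=\int\Theta_k\psi_j\psi_k
\end{equation}
are positive and depend only on $|k-j|$. The \emph{hopping coefficient} of \cite{FS} is
\[
\beta=m_1=m_{-1}.
\]
For a sequence $b$ we write $(Tb)_j=b_{j+1}+b_{j-1}$ and $\Psi b=\sum_jb_j\psi_j$.

\begin{lemma}\label{Lhop}
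The operator $\Psi$ maps $\ell^2$ into $H^2(\R)$. We have $\beta=\tO(\tau)$ and
\[
\|\Psi^*\Psi-\I\|\le s,\qquad\|\Psi^*A\Psi+\beta T\|\le16\tau\beta,\qquad\|A\Psi\|^2\le C\tau\beta .
\]
\end{lemma}

\begin{proof}
Since $m_k\le\|\theta\|_{L^\infty}\langle\psi_0,\psi_k\rangle$, we have $\beta\le Cs$, and $\Sigma:=\sum_{k\ne\pm1}m_k$ is finite. Let $k\ne\pm1$. Then $\Theta_0\le\Theta_{\pm1}+\Theta_k$ for either sign, so \eqref{point} and \eqref{mk} give
\[
m_k=\int\Theta_0\psi_0\psi_k\le\tau\sum_\pm\int(\Theta_{\pm1}+\Theta_k)\,\psi_{\pm1}\psi_k=2\tau(m_{k-1}+m_{k+1}).
\]
Summing over $k\ne\pm1$ we get $\Sigma\le4\tau(\Sigma+2\beta)$. Hence $\Sigma\le16\tau\beta$ once $\tau\le1/8$.

Next, the numbers $n_k=\langle A\psi_0,A\psi_k\rangle$ satisfy $0\le n_k\le\|\theta\|_{L^\infty}m_k$. The Cauchy-Schwarz inequality gives $n_{\pm1}\le n_0$. Thus $\sum_kn_k\le3\|\theta\|_{L^\infty}\Sigma$.

Schur's test now gives the three estimates on finitely supported sequences. They extend to $\ell^2$ because $A$ is closed.
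\end{proof}

Let $G=\Psi^*\Pi\Psi$ be the Gram matrix of the functions $\Pi\psi_j$. We define
\[
U=\Pi\Psi G^{-1/2},\qquad u_j=Ue_j,\qquad C_0=\|u_0\|_{L^{2\sigma+2}}^{2\sigma+2},
\]
where $(e_j)$ is the canonical basis of $\ell^2$. The $u_j$ are the real functions used in \cite{FS}.

\begin{lemma}\label{LU}
The $u_j$ are well defined and form an orthonormal basis of the first band, that is, $U^*U=\I$ and $UU^*=\Pi$. Moreover:
\begin{itemize}
\item[i.] $\Psi$ and $U$ have norm at most $C$ from $\ell^2$ to $X$, and $\|U-\Psi\|_{\ell^2\to X}=\tO(\tau)$;
\item[ii.] $K:=\beta^{-1}U^*AU=-T+\tO(\tau)$;
\item[iii.] $C_0\ge c\hbar^{-\sigma/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{Lhop}, $A\Psi=\tO(\tau)$. Hence $\|\Psi\|_{\ell^2\to X}\le C$ by \eqref{X}. By Lemma \ref{Lgap},
\[
\Psi-\Pi\Psi=RA\Psi=\tO(\tau)\quad\text{from $\ell^2$ to $X$}.
\]
It follows that $G$ and $G^{-1/2}$ are $\I+\tO(\tau)$. This gives $U^*U=\I$ and i. Since $\|R\|\,\|A\Psi\|^2\le C\hbar^{-1}\tau\beta$, we also have
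\[
U^*AU=G^{-1/2}\big[\Psi^*A\Psi-(A\Psi)^*R(A\Psi)\big]G^{-1/2}=\beta\big[-T+\tO(\tau)\big],
\]
which is ii.

The matrix $G$ commutes with the shift, so $u_j=u_0(\cdot-ja)$. The Bloch transform of $u_j$ is therefore $e^{-ij\kappa a}g(\kappa)$, where $g$ is that of $u_0$. Orthonormality forces $|g|=1$ almost everywhere. Hence these functions span $L^2(\mathcal B)$, and $UU^*=\Pi$.

Finally, $c\int\min(x^2,1)\psi_0^2\le\lambda_1\le C\hbar$. By this and i, at least half of $\int u_0^2=1$ comes from an interval of length $C\sqrt\hbar$. H\"older's inequality on that interval gives iii.
\end{proof}

\section{Reduction to the Bose-Hubbard model}\label{Sec3}

The remaining two assumptions fix the scale of the nonlinearity and require the discrete solution to be nondegenerate.

\begin{hypothesis}[Multiscale limit]\label{H2}
As $\hbar\to0$, the coupling in \eqref{NLS} is $\gamma=\beta\eta/C_0$, where $\eta\in\R$ is the parameter in \eqref{DNLS}.
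\end{hypothesis}

\begin{hypothesis}\label{H3}
The sequence $F\in\ell^1(\Z)$ is a real solution of \eqref{DNLS}, and
\[
L_+=E-T+(2\sigma+1)\eta D,\qquad D=\operatorname{diag}\big(|F_j|^{2\sigma}\big),
\]
is a bijection of $\ell^1(\Z)$.
\end{hypothesis}

\begin{theorem}\label{Main}
Assume Hypotheses \ref{H1}--\ref{H3}. Let $\sigma>0$, $\mu=\min(1,2\sigma)$ and $0<\alpha<\mu(S_0-2\delta)$. There exist $\hbar_0,r,C>0$ such that, for $0<\hbar<\hbar_0$, equation \eqref{NLS} with $\lambda=\lambda_1-\beta E$ has exactly one real solution $\phi\in H^1(\R)$ within $H^1$ distance $r$ of $\sum_jF_ju_j$. This solution satisfies
\[
\Big\|\phi-\sum_{j\in\Z}F_ju_j\Big\|_{H^1}\le Ce^{-\alpha/\hbar}.
\]
The constants depend on $E$, $\eta$ and $F$ only through an upper bound for
\[
|E|+|\eta|+\|F\|+\|L_+^{-1}\|_{\ell^1\to\ell^1}.
\]
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{FS}, which assumes $\sigma\ge1/2$ and $\|F\|=1$, and gives the estimate for some $\alpha\in(0,S_0/2)$. Since the constants are uniform, $\eta$ may depend on $\hbar$ and tend to a finite limit $\eta_*$, as it does in \cite{FS}. Indeed, let $F\ne0$ satisfy Hypothesis \ref{H3} at $\eta_*$. Then $\eta_*\ne0$, because $T$ has no eigenvalues. The theorem applies to $(\eta_*/\eta)^{1/(2\sigma)}F$, which solves \eqref{DNLS} at $\eta$ with the same $E$ and the same $L_+$.
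\end{remark}

As in \cite{FS}, a strong nonlinearity produces states concentrated on one well.

\begin{corollary}\label{Cor}
Assume Hypotheses \ref{H1} and \ref{H2}, and fix $\eta$ with $|\eta|$ large enough. For small $\hbar$ and every $j\in\Z$, equation \eqref{NLS} has a real solution with $\|\phi-\psi_j\|\le C/|\eta|$ and $\lambda=\lambda_1-\beta E$. Here $C$ does not depend on $\eta$, and $E=-\eta+o(1)$ as $|\eta|\to\infty$.
\end{corollary}

\subsection{Proof of Theorem \ref{Main}}

Choose the number $\zeta$ of Section \ref{Sec2} larger than $\alpha/\mu$. Set
\[
W(f)=C_0^{-1}|f|^{2\sigma},\qquad N(f)=\big(E+\eta W(f)\big)f .
\]
Then \eqref{NLS} reads
\begin{equation}\label{eq}
A\phi+\beta N(\phi)=0 .
\end{equation}
For $f,g$ in a fixed bounded subset of $X$, Lemma \ref{LU}.iii and \eqref{X} give the pointwise bounds
\begin{equation}\label{W}
W(f)\le C,\qquad|W(f)-W(g)|\le C\big|\hbar^{1/4}(f-g)\big|^\mu\le C\|f-g\|_X^\mu .
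\end{equation}
So $N:X\to L^2$ is $C^1$, and $N'(f)$ is multiplication by $E+(2\sigma+1)\eta W(f)$. On bounded sets, $N'$ is bounded and $\mu$-H\"older, uniformly in $\hbar$.

Both $N(UF)$ and $N'(UF)$ are expressed through the one function $W(UF)$, so the following estimate handles both.

\begin{lemma}\label{LW}
We have $U^*W(UF)U=D+\tO(\tau^\mu)$ on $\ell^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{LU}.i and \eqref{W}, we may replace $U$ by $\Psi$. The off-diagonal part of the matrix $\langle\psi_j,W(\Psi F)\psi_k\rangle$ has norm at most $Cs$ by Schur's test.

On the diagonal we use $|\Psi F-F_j\psi_j|\le C\sum_{k\ne j}\psi_k$. By \eqref{W} and Jensen's inequality for the probability measure $\psi_j^2\,dx$,
\[
\int\big|W(\Psi F)-W(F_j\psi_j)\big|\,\psi_j^2\le C\Big(\int\hbar^{1/4}\psi_j^2\sum_{k\ne j}\psi_k\Big)^\mu\le Cs^\mu .
\]
Finally, $\int W(F_j\psi_j)\psi_j^2=|F_j|^{2\sigma}\int W(\psi_0)\psi_0^2$. By Lemma \ref{LU}.i and \eqref{W}, the last integral differs by $\tO(\tau^\mu)$ from $\int W(u_0)u_0^2=1$.
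\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The inverse of $L_+$ is bounded on $\ell^1$, and its matrix is symmetric because that of $L_+$ is. By Schur's test and density, $L_+$ is invertible on $\ell^2$, with $\|L_+^{-1}\|\le\|L_+^{-1}\|_{\ell^1\to\ell^1}$.

On $\ell^2\times X$ consider the map
\[
\mathcal F(b,w)=\big(Kb+U^*N(Ub+w),\ w+\beta RN(Ub+w)\big).
\]
Every $H^1$ solution $\phi$ of \eqref{eq} lies in $H^2$. Applying $U^*$ and $R$ to \eqref{eq} shows that $(U^*\phi,\Pi^\perp\phi)$ is a zero of $\mathcal F$. Conversely, at a zero of $\mathcal F$ the function $w$ lies in the range of $R$, and $\phi=Ub+w$ solves \eqref{eq} because $UU^*=\Pi$.

Let $z_0=(F,0)$. Equation \eqref{DNLS} says that $(E-T+\eta D)F=0$, and we know that $\beta\|R\|_{L^2\to X}=\tO(\tau)$. Hence Lemmas \ref{LU}.ii and \ref{LW} give
\[
\mathcal F(z_0)=\tO(\tau^\mu),\qquad
\mathcal F'(z_0)=\mathcal L+\tO(\tau^\mu),\qquad
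\mathcal L:=\begin{pmatrix}L_+&U^*N'(UF)\\0&\I\end{pmatrix}.
\]
The operator $\mathcal L$ is triangular, so $\mathcal L^{-1}$ is bounded uniformly in $\hbar$. By \eqref{W}, $\mathcal F'$ is $\mu$-H\"older near $z_0$, also uniformly in $\hbar$. Thus there is $r_0>0$, independent of $\hbar$, such that the map
\[
z\mapsto z-\mathcal L^{-1}\mathcal F(z)
\]
has Lipschitz constant at most $1/2$ on the closed ball of centre $z_0$ and radius $r_0$. It moves the centre by $\tO(\tau^\mu)$, so it maps the ball into itself. Therefore $\mathcal F$ has exactly one zero $(b,w)$ in this ball, at distance $\tO(\tau^\mu)$ from $z_0$. The solution $\phi=Ub+w$ satisfies
\[
\|\phi-UF\|_{H^1}\le\hbar^{-1/2}\|\phi-UF\|_X=\tO(\tau^\mu)\le Ce^{-\alpha/\hbar}.
\]

For uniqueness, let $UF+g$ be a real solution with $\|g\|_{H^1}\le r$. The corresponding zero of $\mathcal F$ is $z_0+(U^*g,\,g-UU^*g)$. By Lemma \ref{LU}.i it lies within $Cr$ of $z_0$. If $r\le r_0/C$, it is the zero found above.

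The data $E$, $\eta$, $F$ entered the constants only through the bound stated in the theorem.
\end{proof}

\subsection{Hypothesis \ref{H3} for large $|\eta|$ and proof of Corollary \ref{Cor}}

We use the anticontinuum argument of MacKay and Aubry \cite{MA}. Consider, in $\ell^1$, the equation
\[
|g|^{2\sigma}g-g-tTg=0 .
\]
At $t=0$ it has the solution $e_j$. The linearization there is diagonal, with entry $2\sigma$ at $j$ and $-1$ elsewhere. The implicit function theorem gives solutions $g(t)=e_j-tTe_j+o(t)$ for small $t$, with invertible linearization and $\|g(t)\|=1+o(t)$. For $t\ne0$,
\[
F=\frac{g(t)}{\|g(t)\|},\qquad E=-\frac1t,\qquad\eta=\frac{\|g(t)\|^{2\sigma}}{t}=-E+o(1)
\]
satisfy \eqref{DNLS}. Hypothesis \ref{H3} holds, since $tL_+$ is the linearization at $g(t)$. By continuity, $\eta$ takes every value of large modulus, and $\|F-e_j\|\le C/|\eta|$. The corollary follows from Theorem \ref{Main} and Lemma \ref{LU}.i, whose constants do not depend on $j$. \qed

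\begin{remark}
In \cite[Corollary 1]{FS} the energy is written as $E=2-\eta+o(1)$. With the normalization \eqref{DNLS}, the computation above shows that the constant term is zero.
\end{remark}

\end{document}
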